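\documentclass{amsart}

\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{defin}[theorem]{Definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{maintheorem}{Main Theorem}

\newcommand{\K}{\mathbf{K}}
\newcommand{\LS}{\operatorname{LS}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\gtp}{\mathbf{gtp}}
\newcommand{\gS}{\mathbf{gS}}

\title{Stability of classes of modules by counting kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Mazari-Armida proved that three families of abstract elementary classes of modules with pure embeddings are stable, using a different method for each. We give one short and elementary argument for all three. It proves the following.

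\begin{theorem}
Let $K$ be a class of $R$-modules closed under isomorphisms. Suppose that
\begin{itemize}
\item $K$ is closed under finite direct sums and pure-injective envelopes, or
\item $K$ is closed under pure submodules.
\end{itemize}
Then $(K,\leq_p)$ is $\lambda$-stable whenever $\lambda$ is infinite and $\lambda^{|R|+\aleph_0}=\lambda$.
\end{theorem}

A Galois-type over $M$ turns out to be determined by the kernel of one homomorphism defined on $M\oplus R^{(|R|+\aleph_0)}$, and this kernel has at most $|R|+\aleph_0$ elements. No independence relation, quantifier elimination or first-order stability theory is needed.
\end{abstract}

\maketitle

{\let\thefootnote\relax\footnote{AMS 2020 Subject Classification: Primary: 03C48. Secondary: 03C45, 03C60, 16D10.}}

\tableofcontents

\section{Introduction}

By a classical theorem of Fisher and Baur, every complete first-order theory of modules is stable (see \cite[3.1]{prest}). Mazari-Armida asked in \cite[2.12]{maztor} whether stability persists for every abstract elementary class (AEC) of modules ordered by the pure submodule relation $\leq_p$. Paolini and Shelah \cite{ps} have since found a counterexample, so some assumption on the class is necessary. The main theorem of \cite{maz} gives three sufficient ones.

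\begin{maintheorem}[{\cite[3.11, 4.17, 5.10]{maz}}]
Let $\K=(K,\leq_p)$ be an AEC of $R$-modules and let $\lambda$ be an infinite cardinal with $\lambda^{|R|+\aleph_0}=\lambda$. Then $\K$ is $\lambda$-stable in each of the following cases.
\begin{enumerate}
\item $K$ is closed under finite direct sums and pure-injective envelopes, and $\lambda\geq\LS(\K)$.
\item $K$ is closed under finite direct sums, pure submodules and pure epimorphic images.
\item $R$ is von Neumann regular, and $K$ is closed under submodules and has arbitrarily large models.
\end{enumerate}
\end{maintheorem}

In \cite{maz}, case (1) is reduced to the Fisher--Baur theorem by means of Ziegler's hulls \cite{ziegler} and $pp$-quantifier elimination. Case (2) is proved by constructing an independence relation in the sense of \cite{lrv} and using its uniqueness and local character. Case (3) is reduced to the class of all modules through the theory of AECs that admit intersections.

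Several later papers go further. Mazari-Armida and Trlifaj \cite{mt} treat deconstructible classes using an independence relation and the Hill Lemma. Cox \cite{cox} extends their result on pure embeddings using stationary classes of elementary submodels of the set-theoretic universe. There are stability theorems for classes closed under pure-injective envelopes in \cite[8.31]{cp}, and for classes closed under submodules in \cite[4.38]{hmp}. The work closest to ours is that of Beard and Mazari-Armida \cite[4.7]{bm}, who obtain stability for abstract classes closed under pure submodules by applying a general theorem to an independence relation.\footnote{Our descriptions of \cite{bm}, \cite{cp} and \cite{hmp} rest on excerpts of those preprints.} Our contribution is therefore the proof, and we claim no priority for the weaker hypotheses under which it runs.

The idea is to count extensions of $M$ directly. Put $\kappa=|R|+\aleph_0$, and let $M\leq_p N$ and $a\in N$. Take a pure submodule $P/M$ of $N/M$ that contains $a+M$ and has at most $\kappa$ elements. Then $P$ is pure in $N$, and it is given over $M$ by $\kappa$ generators and at most $\kappa$ relations. So if $\|M\|=\lambda=\lambda^\kappa$, there are at most $\lambda$ possibilities for $(P,a)$ up to isomorphism over $M$. It only remains to check that $(P,a)$ determines the Galois-type of $a$. For the first family this is done with the graphs of two homomorphisms.

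\medskip
\textbf{Theorem \ref{stab-pi}.} \textit{Suppose $K$ is closed under isomorphisms, finite direct sums and pure-injective envelopes. Then $(K,\leq_p)$ is $\lambda$-stable whenever $\lambda^{|R|+\aleph_0}=\lambda$.}
\medskip

For the other two families it is immediate, because $P$ belongs to the class.

\medskip
\textbf{Theorem \ref{stab-sub}.} \textit{Suppose $K$ is closed under isomorphisms and pure submodules. Then $(K,\leq_p)$ is $\lambda$-stable whenever $\lambda^{|R|+\aleph_0}=\lambda$.}
\medskip

A proof by independence must find a small submodel of $M$ over which a type does not fork, and then show that the type is recovered from its restriction. We never restrict a type, so both steps disappear. Our only inputs are the downward L\"owenheim--Skolem theorem and the extension property of pure-injective modules.

The individual devices are known. Lifting a small pure submodule from a quotient is the usual step in building pure filtrations, as in the proof of the flat cover conjecture \cite{bee}. Counting extensions by generators and relations is the usual way to bound the size of an Ext group. The module $P$ plays the role of the pushout in \cite[4.14]{maz}. Amalgamating inside a direct sum of pure-injective envelopes is an idea of Kucera \cite[3.5]{maz}, and Lemma \ref{graphs} is the argument of \cite[3.9]{maz} freed from hulls and direct sum decompositions.

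Section 2 fixes the definitions and Section 3 contains the count. Sections 4 and 5 apply it to classes closed under pure-injective envelopes and under pure submodules, respectively.

\section{Preliminaries}

Throughout, $R$ is an associative ring with unity, modules are left $R$-modules, $\kappa=|R|+\aleph_0$, and $\lambda$ is an infinite cardinal. The cardinality of a module $M$ is written $\|M\|$.

\subsection{Module theory}

A submodule $M$ of $N$ is \emph{pure}, written $M\leq_p N$, if every system $A\bar x=\bar m$ that is solvable in $N$ is solvable in $M$, where $A$ is a finite matrix over $R$ and $\bar m$ is a tuple from $M$. The relation $\leq_p$ is transitive, and a pure submodule of $N$ is pure in every intermediate module. A \emph{pure embedding} is an injective homomorphism with pure image. A homomorphism with a left inverse is a pure embedding, as one sees by applying the left inverse to a solution.

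\begin{fact}\label{ls}
Every element $b$ of a module $L$ lies in a pure submodule of $L$ of cardinality at most $\kappa$.
\end{fact}
\begin{proof}
Let $L_0=Rb$. Let $L_{n+1}$ be generated by $L_n$ together with one solution of each finite system that has constants in $L_n$ and is solvable in $L$. At each stage there are at most $\kappa$ such systems, so $\bigcup_{n<\omega}L_n$ is as required.
\end{proof}

A module $E$ is \emph{pure-injective} if, whenever $P\leq_p N$, every homomorphism $P\to E$ extends to a homomorphism $N\to E$. Equivalently, $E$ is a direct summand of each of its pure extensions \cite[2.8]{prest}. All we use about the \emph{pure-injective envelope} $PE(N)$ is that it is pure-injective and that $N\leq_p PE(N)$.

\subsection{Galois-types and stability}

From now on $\K=(K,\leq_p)$, where $K$ is a class of modules closed under isomorphisms. Every AEC of modules with pure embeddings has this form. The remaining axioms of an AEC \cite[4.1]{baldwin} will play no role.

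Fix $M\in K$ and consider the pairs $(a,N)$ with $M\leq_p N\in K$ and $a\in N$. Relate $(a_1,N_1)$ to $(a_2,N_2)$ if there are $L\in K$ and pure embeddings $g_1:N_1\to L$ and $g_2:N_2\to L$ that agree on $M$ and satisfy $g_1(a_1)=g_2(a_2)$. (Renaming the elements of $L$, one may equivalently ask that both maps fix $M$ pointwise.) The \emph{Galois-type} $\gtp(a/M;N)$ is the class of $(a,N)$ under the transitive closure of this relation, and $\gS(M)$ is the collection of all these types.

If $N'\in K$ and $g:N\to N'$ is a pure embedding fixing $M$ pointwise, then $g$ and the identity of $N'$ witness that
\begin{equation}\label{move}
\gtp(a/M;N)=\gtp(g(a)/M;N').
\end{equation}

\begin{defin}
$\K$ is \emph{$\lambda$-stable} if $\gS(M)$ has at most $\lambda$ elements whenever $M\in K$ and $\|M\|=\lambda$.
\end{defin}

\section{Classes with purely invariant Galois-types}

We first show that stability follows from the property below. The next two sections verify it for the classes in the Main Theorem.

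\begin{defin}\label{inv}
Galois-types in $\K$ are \emph{purely invariant} if the following holds. Let $M,N_1,N_2\in K$, and for $\ell=1,2$ let $M\leq_p N_\ell$ and $M\subseteq P_\ell\leq_p N_\ell$. If $f:P_1\to P_2$ is an isomorphism fixing $M$ pointwise and $a\in P_1$, then
\[ \gtp(a/M;N_1)=\gtp(f(a)/M;N_2). \]
The modules $P_1$ and $P_2$ are not required to be in $K$.
\end{defin}

Fix a free module $F$ with basis $\{e_i:i<\kappa\}$, and note that $\|F\|\leq\kappa$. We regard $M$ and $F$ as submodules of $M\oplus F$.

\begin{lemma}\label{present}
If $M\leq_p N$ and $a\in N$, then there is a homomorphism $\pi:M\oplus F\to N$ such that $\pi$ fixes $M$ pointwise, $\pi(e_0)=a$, and $\im\pi\leq_p N$.
\end{lemma}
\begin{proof}
By Fact \ref{ls} there is $P/M\leq_p N/M$ with $a\in P$ and $\|P/M\|\leq\kappa$. Choose elements $a_i\in P$ for $i<\kappa$, repetitions allowed, so that $a_0=a$ and every coset of $M$ in $P$ is represented. Let $\pi$ be the identity on $M$ and send $e_i$ to $a_i$. Then $\im\pi=P$.

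To see that $P\leq_p N$, suppose $A\bar x=\bar b$ with $\bar x$ in $N$ and $\bar b$ in $P$. Since $P/M\leq_p N/M$, there is $\bar y$ in $P$ such that $\bar b-A\bar y=A(\bar x-\bar y)$ lies in $M$. Since $M\leq_p N$, there is $\bar z$ in $M$ with $A\bar z=\bar b-A\bar y$. Then $\bar y+\bar z$ is a solution in $P$.
\end{proof}

\begin{theorem}\label{count}
If Galois-types in $\K$ are purely invariant and $\lambda^\kappa=\lambda$, then $\K$ is $\lambda$-stable.
\end{theorem}
\begin{proof}
Let $M\in K$ have cardinality $\lambda$. If $M\leq_p N\in K$, $a\in N$ and $\pi$ is as in Lemma \ref{present}, call $\ker\pi$ a \emph{code} for $\gtp(a/M;N)$. By the lemma, every type in $\gS(M)$ has a code.

Distinct types cannot share a code. Indeed, suppose that $\pi_1$ and $\pi_2$ are as in the lemma for $(a_1,N_1)$ and $(a_2,N_2)$, and that $\ker\pi_1=\ker\pi_2$. Then $\pi_1(w)\mapsto\pi_2(w)$ is a well-defined isomorphism from $\im\pi_1\leq_p N_1$ onto $\im\pi_2\leq_p N_2$. It fixes $M$ pointwise and sends $a_1$ to $a_2$, so $\gtp(a_1/M;N_1)=\gtp(a_2/M;N_2)$ by pure invariance.

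A code meets $M$ trivially, so it projects injectively into $F$ and has at most $\kappa$ elements. Since $\kappa<\lambda^\kappa=\lambda$, the module $M\oplus F$ has cardinality $\lambda$. Hence there are at most $\lambda^\kappa=\lambda$ codes, and $|\gS(M)|\leq\lambda$.
\end{proof}

\section{Classes closed under pure-injective envelopes}

This section proves case (1) of the Main Theorem.

\begin{hypothesis}\label{hyp1}
$K$ is closed under finite direct sums, and $PE(N)\in K$ for every $N\in K$.
\end{hypothesis}

The absolutely pure modules and the locally pure-injective modules are examples \cite[3.3]{maz}.

\begin{lemma}\label{graphs}
Under Hypothesis \ref{hyp1}, Galois-types in $\K$ are purely invariant.
\end{lemma}
\begin{proof}
Let $M,N_\ell,P_\ell,f,a$ be as in Definition \ref{inv}. Replacing $N_\ell$ by $PE(N_\ell)$ keeps $M$ and $P_\ell$ pure and, by \eqref{move}, does not change the types. So we may assume that $N_1$ and $N_2$ are pure-injective. Then $f$ extends to a homomorphism $u:N_1\to N_2$, and $f^{-1}$ extends to a homomorphism $v:N_2\to N_1$. Let $L=N_1\oplus N_2\in K$ and define $g_\ell:N_\ell\to L$ by
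\[ g_1(x)=(x,u(x)),\qquad g_2(y)=(v(y),y). \]
Each $g_\ell$ is a pure embedding, because the projection onto $N_\ell$ is a left inverse. For $x\in P_1$ we have
\[ g_1(x)=(x,f(x))=g_2(f(x)). \]
Thus $g_1$ and $g_2$ agree on $M$ and $g_1(a)=g_2(f(a))$, so the two types are equal.
\end{proof}

Lemma \ref{graphs} and Theorem \ref{count} now give the following, which contains case (1).

\begin{theorem}\label{stab-pi}
Under Hypothesis \ref{hyp1}, $\K$ is $\lambda$-stable whenever $\lambda^{|R|+\aleph_0}=\lambda$. \qed
\end{theorem}

\section{Classes closed under pure submodules}

This section proves cases (2) and (3) of the Main Theorem together.

\begin{hypothesis}\label{hyp2}
If $P\leq_p N\in K$, then $P\in K$.
\end{hypothesis}

The flat modules, the torsion abelian groups and the $\aleph_1$-free abelian groups are examples \cite[4.3, 5.2]{maz}.

\begin{lemma}\label{sub}
Under Hypothesis \ref{hyp2}, Galois-types in $\K$ are purely invariant.
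\end{lemma}
\begin{proof}
Let $M,N_\ell,P_\ell,f,a$ be as in Definition \ref{inv}. Then $M\leq_p P_1\in K$. The inclusion $P_1\to N_1$ and the map $f:P_1\to N_2$ are pure embeddings fixing $M$ pointwise, so \eqref{move} gives
\[ \gtp(a/M;N_1)=\gtp(a/M;P_1)=\gtp(f(a)/M;N_2). \qedhere \]
\end{proof}

Lemma \ref{sub} and Theorem \ref{count} give the second stability theorem.

\begin{theorem}\label{stab-sub}
Under Hypothesis \ref{hyp2}, $\K$ is $\lambda$-stable whenever $\lambda^{|R|+\aleph_0}=\lambda$. \qed
\end{theorem}

Hypothesis \ref{hyp2} is one of the assumptions of case (2). It also holds in case (3), since a class closed under all submodules is closed under the pure ones. This completes the proof of the Main Theorem.

\begin{remark}
The proof of case (2) used neither direct sums nor pure epimorphic images. The proof of case (3) used neither the regularity of $R$ nor the existence of arbitrarily large models.
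\end{remark}

\end{document}
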